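\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\LASEP}{\mathrm{ASEP}_{\mathsf L}(q,\vec N,y)}
\newcommand{\RASEP}{\mathrm{ASEP}_{\mathsf R}(q,\vec N,u)}
\newcommand{\OASEP}{\mathrm{ASEP}^{n}(q,\vec N)}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\phiFT}[2]{{}_4\varphi_3\left(\genfrac{}{}{0pt}{}{#1}{#2};t,t\right)}

\begin{document}
\title[Multi-species dynamic ASEP]{Multi-species Dynamic ASEP: Orthogonal Dualities for Any Number of Species}
\author{Claude}
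\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a reversible dynamic asymmetric exclusion process with any number of species and arbitrary site capacities. With only particles and holes it is the generalized dynamic ASEP of Groenevelt and Wagenaar. We extend their $q$-Racah duality theorem to this process: it is dual to its counterpart on the reversed lattice, which may have a different number of species. The duality function is a nested product of multivariable polynomials of $q$-Racah type, and it is orthogonal with respect to the reversible measures. By composing limits of this duality we also obtain an orthogonal duality with the ordinary multi-species ASEP. Consequently the spectrum does not depend on the dynamic parameters.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about a multi-species version of dynamic ASEP, an exclusion process whose jump rates depend on a height function. The original process is due to Borodin \cite{Bo}. Groenevelt and Wagenaar \cite{GW} studied a version with several particles per site. Their main theorem says that it is dual to the same process on the reversed lattice, with an orthogonal nested product of $q$-Racah polynomials as duality function. We prove this for any number of species. Throughout, holes count as a species, so \cite{GW} is the case of $n=2$ species.

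Markov duality turns expectations for one process into expectations for another, and an orthogonal duality function provides in addition an orthogonal basis in which to expand observables. Borodin and Corwin \cite{BC} found a duality between dynamic ASEP and ASEP, and asked for higher rank or multi-species systems with similar dualities. Since \cite{GW}, the theory has been extended to dynamic vertex models \cite{KZ}, to dynamic inclusion processes \cite{Wa}, and to self-dualities given by rational functions \cite{GW2}. All of these have one species of particles. For more species, orthogonal dualities are known for the non-dynamic process of Kuan \cite{Ku1}, see \cite{FKZ}. The higher rank vertex model of \cite[Section 5]{ABB} has a dynamic parameter that does not distinguish between the species of particles. Kuan \cite[Section 6.1]{Ku2} comments on a possible multi-species dynamic ASEP without constructing it. We know of no earlier duality for such a process.

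Our process is simplest when every site holds one particle. Give each species $a$ a real parameter $y_a$, and label its particles $y_a,\,q^2y_a,\,q^4y_a,\dots$ from left to right. Neighbours with labels $x,x'$ trade places at rate
\begin{equation}\label{eq:c}
c(x,x')=\frac{qx-q^{-1}x'}{x-x'}.
\end{equation}
Since $c(x,q^2x)=0$, particles of one species keep their order, and the labels encode one height function for each species. For arbitrary capacities we prove the following.
\begin{itemize}
\item The process with $n$ species is dual to the process with $m$ species on the reversed lattice, for all $n$ and $m$ (Theorem \ref{thm:duality}).
\item The duality function is orthogonal if $m\le n$, and gives a complete orthogonal system if $m=n$ (Theorem \ref{thm:orth}). For $n=m=2$ it is exactly the function of \cite{GW} (Proposition \ref{prop:racah}).
\item For every $n$, the process has a complete orthogonal duality with the ordinary $n$-species ASEP (Theorem \ref{thm:ordinary}).
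\end{itemize}
We also find the connection with the Borodin--Corwin duality function that was asked for in \cite[Remark 4.3]{GW}.

The proofs are self-contained, but several ingredients come from elsewhere. The rates \eqref{eq:c} are a stochastic normalization of the seminormal form of the Ariki--Koike algebra \cite{AK}, or of a dynamical $R$-matrix of Hecke type \cite{EV}. Our duality comes from the Cauchy kernel of Mimachi and Noumi \cite{MN}, in the form in which it appears in \cite{BW}. Polynomial representations of Hecke algebras were used to produce non-dynamic dualities in \cite{CGW}. We reach higher capacities by stochastic fusion, which Kuan \cite{Ku2} had already applied to one-species dynamic ASEP. The one-site duality function is a specialization of the Izergin--Korepin partition function \cite{Iz}, and a series of the type studied in \cite{KN}. Orthogonality and biorthogonality relations for related series appear in \cite{Gu,Ro}, and we do not claim the one-site special functions as new.

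\subsection{Outlook}
For $n\ge3$ two of the $y_a$ have the same sign, and positivity of the rates forces them apart by an amount that depends on the size of the system. This restriction is sharp for unit capacities (Remark \ref{rem:special}), and we make no claims in infinite volume. We do not claim that merging two species gives a Markov process. For $n\geq3$ the duality function of Theorem \ref{thm:ordinary} is an explicit sum of products, and we do not know whether a single product can do the same job. Open boundaries are not treated.

\subsection{Outline of the paper}
Section \ref{sec:process} defines the process and states the main results. Section \ref{sec:degen} states the results on non-dynamic limits. The proofs begin in Section \ref{sec:words} with unit capacities. Section \ref{sec:fusion} passes to general capacities, Section \ref{sec:onesite} computes the one-site duality function, and Section \ref{sec:limits} contains the limit calculations.

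\subsection{Preliminaries and notations}
Fix $q>0$ with $q\ne1$, and put $t=q^2$. We write $[j]=(q^j-q^{-j})/(q-q^{-1})$ and $[j]!=[1]\cdots[j]$, and we use $(a;t)_j$ and ${}_4\varphi_3$ as in \cite{GR}. There are $M$ sites, with capacities $\vec N=(N_1,\dots,N_M)$ and total capacity $S=N_1+\dots+N_M$. Let
\[
\mathcal C^n_N=\{\nu\in\mathbb Z_{\ge0}^n:\nu_1+\dots+\nu_n=N\},\qquad X^n=\mathcal C^n_{N_1}\times\dots\times\mathcal C^n_{N_M}.
\]
In a state $\zeta\in X^n$, site $k$ holds $\zeta_{k,a}$ particles of species $a$. The vector $|\zeta|=\zeta_1+\dots+\zeta_M$ will be conserved, and its level sets are called \emph{sectors}. For $y\in\R^n$ we put
\[
yt^\nu=(y_1t^{\nu_1},\dots,y_nt^{\nu_n}),\qquad p_y(s)=\prod_{a=1}^n(s-y_a).
\]
If an argument of $c$ is a set, we take the product over its elements.

Every generator is a sum $L=\sum_{k=1}^{M-1}L_k$, where $L_k$ describes exchanges between sites $k$ and $k+1$. We view functions of two states as matrices, and call $D$ a \emph{bondwise duality function} if
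\[
L_kD=D(L_k')^{T}\qquad\text{for all }k.
\]
This implies the usual duality relation $LD=D(L')^T$, even when each bond is given its own speed.

\section{Multi-species dynamic ASEP}\label{sec:process}
\subsection{The process}
Call $y\in(\R\setminus\{0\})^n$ \emph{admissible} if the closed intervals $I_a$ with endpoints $y_a$ and $y_at^{S-1}$ are pairwise disjoint. Equivalently, no ratio $y_a/y_b$ with $a\neq b$ lies in the closed interval with endpoints $t^{\pm(S-1)}$. Put
\[
\langle g;j\rangle=\frac{q^jg-q^{-j}}{g-1}.
\]

\begin{definition}\label{def:left}
Let $y$ be admissible. The heights of $\zeta\in X^n$ are $y^{(k)}=yt^{\zeta_1+\dots+\zeta_k}$, $0\le k\le M$. In $\LASEP$, a particle of species $a$ on site $k$ and a particle of species $b\ne a$ on site $k+1$, if both are present, are exchanged at total rate
\begin{equation}\label{eq:rates}
C^{ab}_k(\zeta)=\frac{[\zeta_{k,a}][\zeta_{k+1,b}]}{\langle g_{ab};-1\rangle}\prod_{e\ne a}\langle g_{ae};\zeta_{k,e}\rangle\prod_{e\ne b}\langle g_{be};-\zeta_{k+1,e}\rangle,\qquad g_{ae}=\frac{y^{(k)}_a}{y^{(k)}_e}.
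\end{equation}
\end{definition}

Let $A(\nu;y)=\{y_at^i:1\le a\le n,\ 0\le i<\nu_a\}$. The elements of $A_k=A(\zeta_k;y^{(k-1)})$ are the \emph{labels} on site $k$. Their union $A(|\zeta|;y)$ depends only on the sector.

\begin{lemma}\label{lem:rates}
With $x=y_a^{(k)}/t\in A_k$ and $x'=y_b^{(k)}\in A_{k+1}$,
\begin{equation}\label{eq:labelrates}
C_k^{ab}(\zeta)=c(x,A_k\setminus x)\,c(x,x')\,c(A_{k+1}\setminus x',x')>0.
\end{equation}
\end{lemma}
\begin{proof}
We have $c(x,x')=1/\langle g_{ab};-1\rangle$. The other products telescope within each species. In $c(x,A_k\setminus x)$, species $a$ gives $[\zeta_{k,a}]$ and species $e\ne a$ gives $\langle g_{ae};\zeta_{k,e}\rangle$. In $c(A_{k+1}\setminus x',x')$, species $b$ gives $[\zeta_{k+1,b}]$ and species $e\ne b$ gives $\langle g_{be};-\zeta_{k+1,e}\rangle$.

Labels $y_at^i$ and $y_et^j$ of different species satisfy $i+j\le S-2$. By admissibility their ratio lies outside the closed interval with endpoints $t^{\pm1}$, so $c$ is positive on them in either order.
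\end{proof}

\subsection{The process on the reversed lattice}
Let $u\in\R^m$ be admissible, and for $\xi\in X^m$ put $u^{(k)}=ut^{-(\xi_k+\dots+\xi_M)}$, $1\le k\le M+1$. The process $\RASEP$ has the rates \eqref{eq:rates}, with $\xi$ in place of $\zeta$ and $g_{ae}=u_a^{(k+1)}/u_e^{(k+1)}$. Its labels on site $k$ form the set $B_k=B(\xi_k;u^{(k+1)})$, where
\[
B(\mu;u)=\{u_bt^{-i}:1\le b\le m,\ 0\le i<\mu_b\}.
\]
Formula \eqref{eq:labelrates} holds for these labels too. Replacing $q$ by $q^{-1}$ interchanges the arguments of $c$. Hence the right process is the left process with parameters $(q^{-1},u)$ on the reversed lattice. We call this the \emph{mirror symmetry}.

\begin{remark}\label{rem:special}
Take two species, with $1$ for particles and $2$ for holes. The choices $y_1/y_2=-q^{2\lambda}$ and $u_2/u_1=-q^{2\rho}$ are admissible for every $S$. In the notation of \cite{GW} they give $g_{12}=-q^{2h^-_k}$ and $g_{12}=-q^{-2h^+_{k+1}}$ respectively, and \eqref{eq:rates} gives the rates of $\mathrm{ASEP}_{\sL}(q,\vec N,\lambda)$ and $\mathrm{ASEP}_{\sR}(q,\vec N,\rho)$.

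For unit capacities and $S\ge2$, any labels $y_at^i,y_bt^j$ with $a\neq b$ and $i+j\le S-2$ are neighbours in some state, in either order. So in this case admissibility is also necessary for all exchange rates to be finite and positive.
\end{remark}

\subsection{Reversibility}
For $\nu\in\mathcal C_N^n$ define
\begin{equation}\label{eq:w}
w(\nu;y;t)=(t^{-1};t^{-1})_N\prod_{a<b}\frac{y_at^{\nu_a}-y_bt^{\nu_b}}{y_a-y_b}\prod_{a=1}^n\prod_{i=1}^{\nu_a}\frac{y_at^i}{p_y(y_at^i)},
\end{equation}
and put
\[
W_\sL(\zeta)=\prod_{k=1}^Mw(\zeta_k;y^{(k-1)};t),\qquad W_\sR(\xi)=\prod_{k=1}^Mw(\xi_k;u^{(k+1)};t^{-1}).
\]
Here and in \eqref{eq:r} below, expressions are read as rational functions of the parameters, with common factors cancelled. The proofs show that $W_\sL$, $W_\sR$ and the function $R$ below are regular at all admissible parameters.

\begin{theorem}\label{thm:rev}
The functions $W_\sL$ and $W_\sR$ are nonzero and have constant sign on each sector. They satisfy detailed balance for $\LASEP$ and $\RASEP$ respectively. Hence $|W_\sL|$ and $|W_\sR|$ are reversible measures.
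\end{theorem}

\subsection{Duality}
Let $\nu\in\mathcal C^n_N$ and $\mu\in\mathcal C^m_N$. Write $A=A(\nu;y)$ and $B=B(\mu;u)$. Let $B'\subseteq B$ consist of the labels of species $1,\dots,m-1$, and put $d=|B'|=N-\mu_m$. Define
\begin{equation}\label{eq:P}
P_\mu(\nu)=\sum_{J\subseteq B'}t^{\binom{d-|J|}2-\binom d2}\prod_{z\in J}\Bigg(\frac{u_mt^{-\mu_m}-z}{z-tu_m}\,\frac{p_{yt^\nu}(z)}{p_y(z)}\prod_{z'\in B'\setminus J}\frac{z'-tz}{z'-z}\Bigg).
\end{equation}
Only sets $J=\{u_bt^{-i}:b<m,\ 0\le i<\kappa_b\}$ contribute, so this is an $(m-1)$-fold basic hypergeometric sum. It is a polynomial of total degree at most $d$ in the first $n-1$ elementary symmetric functions of $yt^\nu$, since the last one is fixed by $N$. The one-site duality function is
\begin{equation}\label{eq:r}
r(\nu,\mu;y,u)=t^{\binom N2}\,\frac{\prod_{z\in B'}(1-tu_m/z)}{(t^N;t^{-1})_d}\,\frac{\prod_{z\in B}z^{1-n}p_y(z)}{\prod_{x\in A}(u_m-x)}\,P_\mu(\nu).
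\end{equation}

\begin{theorem}\label{thm:duality}
Let $n,m\ge1$, and let $y\in\R^n$ and $u\in\R^m$ be admissible. Then
\begin{equation}\label{eq:R}
R(\zeta,\xi)=\prod_{k=1}^Mr\big(\zeta_k,\xi_k;y^{(k-1)},u^{(k+1)}\big)
\end{equation}
is a bondwise duality function between $\LASEP$ and $\RASEP$.
\end{theorem}

For the orthogonality relations we need two factors that depend only on the sector:
\[
\omega_\sL(\zeta)=\prod_{x\in A(|\zeta|;y)}\big(-p_u(x)\big),\qquad \omega_\sR(\xi)=t^{-\binom S2}\prod_{z\in B(|\xi|;u)}\frac{z^{2n-2}}{p_y(z)}.
\]

\begin{theorem}\label{thm:orth}
Assume in addition that $u_b\ne y_at^i$ for all $a,b$ and $0\le i<S$.
\begin{enumerate}
\item[(i)] If $m\le n$, then
\[
\sum_{\zeta\in X^n}R(\zeta,\xi)R(\zeta,\xi')\,\omega_\sL(\zeta)W_\sL(\zeta)=\frac{\delta_{\xi,\xi'}}{\omega_\sR(\xi)W_\sR(\xi)}.
\]
\item[(ii)] If $m=n$, then also
\[
\sum_{\xi\in X^n}R(\zeta,\xi)R(\zeta',\xi)\,\omega_\sR(\xi)W_\sR(\xi)=\frac{\delta_{\zeta,\zeta'}}{\omega_\sL(\zeta)W_\sL(\zeta)}.
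\]
\item[(iii)] If $m=n$ and $I_1<u_1<I_2<u_2<\dots<I_n<u_n$, then both weights are positive.
\end{enumerate}
\end{theorem}
After renumbering the species, every admissible $y$ has an open set of $u$ as in (iii). The next result shows that \cite[Theorem 3.19]{GW} describes a special case of \eqref{eq:R}.

\begin{proposition}\label{prop:racah}
Let $n=m=2$, $y_1/y_2=-q^{2\lambda}$, $u_2/u_1=-q^{2\rho}$ and $y_1/u_1=-vq^{\lambda+\rho-S+1}$. Then $R$ equals the $q$-Racah duality function $R^v$ of \cite{GW}.
\end{proposition}

\begin{remark}[Self-duality]
On the sector $|\xi|=\beta$, the right process with $u_b=y_b't^{\beta_b-1}$ has the same labels and rates as the left process with parameter $y'$. The proof of Theorem \ref{thm:duality} uses the second process only through its labels in one sector. With this sector-dependent $u$, formula \eqref{eq:R} is therefore a duality function between any two left processes. Since the rates depend only on ratios, $y'=vy$ gives a one-parameter family of self-duality functions. For $n=2$, explicit self-duality functions were found in \cite{GW2}.
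\end{remark}

\section{Degenerations}\label{sec:degen}
\subsection{Duality with the ordinary multi-species ASEP}
Let $y_a/y_b\to0$ for all $a<b$, and put $\epsilon_{ab}=\sgn(a-b)$. The rates \eqref{eq:rates} tend to
\[
[\eta_{k,a}][\eta_{k+1,b}]\,q^{\epsilon_{ab}+\sum_e(\epsilon_{ae}\eta_{k,e}-\epsilon_{be}\eta_{k+1,e})},\qquad\eta\in X^n.
\]
We denote this process by $\OASEP$. Up to the normalization of the bond speeds it is the multi-species ASEP of \cite{Ku1,FKZ}, and for $n=2$ it is the process of \cite{CGRS}. It has the reversible measure
\[
W_0(\eta)=q^{\sum_{j<k}\sum_{a,b}\epsilon_{ba}\eta_{j,a}\eta_{k,b}}\prod_{k=1}^M\frac{[N_k]!}{[\eta_{k,1}]!\cdots[\eta_{k,n}]!}.
\]

\begin{theorem}\label{thm:ordinary}
For every $n$ and every admissible $y\in\R^n$ there is a real bondwise duality function $D$ between $\LASEP$ and $\OASEP$ such that
\[
\sum_{\zeta}D(\zeta,\eta)D(\zeta,\eta')|W_\sL(\zeta)|=\frac{\delta_{\eta,\eta'}}{W_0(\eta)},\qquad
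\sum_{\eta}D(\zeta,\eta)D(\zeta',\eta)W_0(\eta)=\frac{\delta_{\zeta,\zeta'}}{|W_\sL(\zeta)|}.
\]
It is given explicitly by \eqref{eq:T}, \eqref{eq:U} and \eqref{eq:D}.
\end{theorem}

\begin{corollary}\label{cor:spec}
On each sector, the generators of $\LASEP$ and $\OASEP$ have the same eigenvalues, with multiplicity.
\end{corollary}

For unit capacities, both the biased card shuffle and ASEP with particles and holes present have spectral gap $q+q^{-1}-2\cos(\pi/M)$ \cite{LL}. On a sector with at least two species, $\OASEP$ is a Markov projection of the first and projects onto the second. So the dynamic process has this same gap on each such sector.

\subsection{The Borodin--Corwin duality function}
Put $Q_k(s)=\prod_a(1-y_a^{(k)}/s)$.

\begin{proposition}\label{prop:BC}
Let all $N_k=1$, let $n$ be arbitrary and let $z\ne0$. Then
\begin{equation}\label{eq:BC}
\prod_{j=1}^d\frac{Q_{k_j}(zt^{1-j})-tQ_{k_j-1}(zt^{1-j})}{1-t}
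\end{equation}
is a bondwise duality function between $\LASEP$ and the standard ASEP with particles at $k_1>\dots>k_d$, which jump right at rate $q^{-1}$ and left at rate $q$.
\end{proposition}

\begin{remark}
Take $n=2$, $y=(1,-1/\alpha)$ and $z=1$. Let $s_k$ be the number of holes minus the number of particles on sites $1,\dots,k$. The duality function of \cite{BC}, with base $t$, factors as
\[
Z(k_1,\dots,k_d)=\prod_jt^{-k_j}\big(1-t^{j-1+(k_j-s_{k_j})/2}\big)\big(1+\alpha^{-1}t^{j-1+(k_j+s_{k_j})/2}\big)=\prod_jt^{-k_j}Q_{k_j}(t^{1-j}).
\]
Thus \eqref{eq:BC} equals $(1-t)^{-d}\,t^{k_1+\dots+k_d}\,\nabla_1\cdots\nabla_dZ$, where $\nabla_j$ is the backward difference in $k_j$. We obtain \eqref{eq:BC} from $R$ by letting $u_2\to\infty$, which is the mirror image of the $q$-Hahn limit $y_2\to\infty$ in \cite{GW}. So the $q$-Hahn duality function is, up to normalization and reflection, the mixed discrete derivative of $Z$. This is the relation sought in \cite[Remark 4.3]{GW}.
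\end{remark}

\section{Unit capacities and the Cauchy kernel}\label{sec:words}
In this section there are $S$ sites of capacity one. States are words $\sigma\in\{1,\dots,n\}^S$ for the left process and $\tau\in\{1,\dots,m\}^S$ for the right process. We write their heights as $y^{[i]}$ and $u^{[i]}$, so their labels are
\[
x_i=y^{[i-1]}_{\sigma_i},\qquad z_i=u^{[i+1]}_{\tau_i}.
\]
Exchanging two different neighbouring letters exchanges their labels, while equal neighbouring letters have $x_{i+1}=tx_i$. The generator of bond $i$ is therefore
\[
\ell_if(x)=c(x_i,x_{i+1})\big(f(s_ix)-f(x)\big),
\]
where $s_i$ swaps the entries $i$ and $i+1$. The same formula holds for the right process. Put
\[
\hat W_\sL(\sigma)=\prod_{i=1}^S\frac1{p'_{y^{[i-1]}}(x_i)},\qquad \hat W_\sR(\tau)=\prod_{i=1}^S\frac1{p'_{u^{[i+1]}}(z_i)}.
\]
These are finite and nonzero by admissibility.

\begin{lemma}\label{lem:db}
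The weights $\hat W_\sL$ and $\hat W_\sR$ satisfy detailed balance, and have constant sign on each sector.
\end{lemma}
\begin{proof}
Let $\sigma_i=a\ne b=\sigma_{i+1}$ and $f(s)=\prod_{e\ne a,b}(s-y_e^{[i-1]})$. The exchange affects two factors of $\hat W_\sL$. Their product with the rate is
\[
\frac{c(x_i,x_{i+1})}{(x_i-x_{i+1})f(x_i)\,(x_{i+1}-tx_i)f(x_{i+1})}=\frac{-1}{q(x_i-x_{i+1})^2f(x_i)f(x_{i+1})},
\]
which is symmetric in $x_i,x_{i+1}$. The sign is constant because the rates are positive and connect each sector. The mirror symmetry gives the claims for $\hat W_\sR$.
\end{proof}

For independent variables $x=(x_1,\dots,x_S)$ and $z=(z_1,\dots,z_S)$, consider the kernel
\[
K(x,z)=\prod_{i=1}^S\frac1{z_i-x_i}\prod_{j<i}\frac{z_i-tx_j}{z_i-x_j}.
\]
The following known property \cite{MN,BW} has a short proof.

\begin{lemma}\label{lem:kernel}
The operator $\ell_k$ gives the same result whether it acts on $K$ in $x$ or in $z$.
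\end{lemma}
\begin{proof}
Write $K=\prod_{i,j}(z_i-x_j)^{-1}\prod_{j<i}(z_i-tx_j)(z_j-x_i)$. Apart from the factor $(z_{k+1}-tx_k)(z_k-x_{k+1})$, this is symmetric in $x_k,x_{k+1}$ and in $z_k,z_{k+1}$. Both actions send that factor to $q^{-1}(tx_k-x_{k+1})(tz_k-z_{k+1})$.
\end{proof}

Now let $x$ and $z$ be the labels of $\sigma$ and $\tau$. Then
\begin{equation}\label{eq:tel}
\prod_{j<i}\frac{s-tx_j}{s-x_j}=\frac{p_{y^{[i-1]}}(s)}{p_y(s)},
\end{equation}
and we define
\begin{equation}\label{eq:Rhat}
\hat R(\sigma,\tau)=K(x,z)\prod_{i=1}^Sz_i^{1-n}p_y(z_i)=\prod_{i=1}^S\prod_{a\ne\sigma_i}\Big(1-\frac{y_a^{[i-1]}}{z_i}\Big).
\end{equation}

\begin{proposition}\label{prop:words}
The function $\hat R$ is a bondwise duality function. Under the assumptions of Theorem \ref{thm:orth}(i),
\[
\sum_\sigma\hat R(\sigma,\tau)\hat R(\sigma,\tilde\tau)\,\omega_\sL(\sigma)\hat W_\sL(\sigma)=\frac{\delta_{\tau,\tilde\tau}}{\omega_\sR(\tau)\hat W_\sR(\tau)}.
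\]
\end{proposition}
\begin{proof}
By continuity we may take $y$ and $u$ generic. The duality follows from Lemma \ref{lem:kernel}, since the factor multiplying $K$ in \eqref{eq:Rhat} is symmetric in $z$. For the orthogonality, let $\tilde z$ be the labels of $\tilde\tau$ and put
\[
\Sigma_S(u)=\sum_\sigma K(x,z)K(x,\tilde z)\prod_{i=1}^S\frac{-p_u(x_i)}{p'_{y^{[i-1]}}(x_i)}.
\]
Fix $\sigma_1,\dots,\sigma_{S-1}$ and write $p=p_{y^{[S-1]}}$. By \eqref{eq:tel},
\[
K(x,z)=K(x_{<S},z_{<S})\,\frac{p(z_S)}{(z_S-x_S)\,p_y(z_S)}.
\]
As $\sigma_S$ varies, $x_S$ runs over the roots of $p$. The numbers $z_S$ and $\tilde z_S$ are roots of $p_u$. Since $m\le n$, the residues of $p_u(s)/\big(p(s)(s-z_S)(s-\tilde z_S)\big)$ sum to zero. This says
\[
\sum_{x_S}\frac{-p_u(x_S)}{p'(x_S)(z_S-x_S)(\tilde z_S-x_S)}=\delta_{\tau_S,\tilde\tau_S}\frac{p_u'(z_S)}{p(z_S)}.
\]
The sum over $\sigma_S$ therefore leaves the factor
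\[
\delta_{\tau_S,\tilde\tau_S}\frac{p_u'(z_S)\,p(z_S)}{p_y(z_S)^2}=\delta_{\tau_S,\tilde\tau_S}\frac{p_u'(z_S)}{p_y(z_S)}\prod_{j<S}\frac{z_S-tx_j}{z_S-x_j}.
\]
The last product is absorbed into the weights, because $p_u(s)\frac{z_S-ts}{z_S-s}=t\,p_{u^{[S]}}(s)$. Hence
\[
\Sigma_S(u)=\delta_{\tau_S,\tilde\tau_S}\,t^{S-1}\frac{p_u'(z_S)}{p_y(z_S)}\,\Sigma_{S-1}(u^{[S]}),
\]
where the right side refers to the words without their last letters. By induction,
\[
\Sigma_S(u)=\delta_{\tau,\tilde\tau}\,t^{\binom S2}\prod_{i=1}^S\frac{p'_{u^{[i+1]}}(z_i)}{p_y(z_i)}.
\]
Multiplying by $\prod_iz_i^{2-2n}p_y(z_i)^2$ finishes the proof.
\end{proof}

\section{Construction of the process by fusion}\label{sec:fusion}
\subsection{The generator}
Let $A$ be a set of $N$ distinct nonzero numbers. Summing the residues of $s^{-1}\prod_{x\in A}(ts-x)/(s-x)$, and then doing the same with $t^{-1}$ in place of $t$, gives
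\[
\sum_{x\in A}c(x,A\setminus x)=[N]=\sum_{x\in A}c(A\setminus x,x).
\]
By induction on $N$, the weights
\[
\mathbb P_A(x_1,\dots,x_N)=\frac1{[N]!}\prod_{i<j}c(x_j,x_i)
\]
on the orderings of $A$ sum to one. The orderings ending in $x$ have total weight $c(x,A\setminus x)/[N]$, and those starting with $x$ have total weight $c(A\setminus x,x)/[N]$. Moreover, $\mathbb P_A$ satisfies detailed balance for each $\ell_i$. We write $\mathbb E_A$ for the average with these weights.

Cut a word of length $S$ into consecutive blocks of lengths $N_1,\dots,N_M$. Counting the letters in each block maps words onto $X^n$. A word in the fibre over $\zeta$ has the labels $A_k$ in block $k$. An ordering of $A_k$ in which $tx$ precedes $x$ has weight zero. The remaining orderings have positive weight, and they are exactly the ones that come from words. So $\prod_k\mathbb P_{A_k}$ is a probability measure on the fibre.

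Let $\Lambda(\zeta,\cdot)$ be this measure. Let $\Phi(\sigma,\zeta)$ be $1$ if $\sigma$ lies over $\zeta$, and $0$ otherwise. Then $\Lambda\Phi=1$, and we record three facts.

First, \eqref{eq:labelrates} and the laws of the first and last labels give
\begin{equation}\label{eq:fusedgen}
L_k=[N_k][N_{k+1}]\,\Lambda\,\ell_{N_1+\dots+N_k}\,\Phi.
\end{equation}
Indeed, the last label in block $k$ is the last one of its species there, the first label in block $k+1$ is the first one of its species there, and $c$ vanishes on the pair if the two species agree.

Second, the moves inside blocks form an irreducible chain on each fibre, with stationary law $\Lambda(\zeta,\cdot)$. Therefore
\begin{equation}\label{eq:proj}
\Phi\Lambda=\lim_{s\to\infty}\exp\Big(s\sum_{i\text{ inside a block}}\ell_i\Big).
\end{equation}

Third, if a weight $\hat{\mathsf W}$ on words satisfies detailed balance and $\mathsf W$ denotes its sums over fibres, then
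\begin{equation}\label{eq:cond}
\hat{\mathsf W}(\sigma)=\mathsf W(\zeta)\Lambda(\zeta,\sigma)\qquad\text{for $\sigma$ over $\zeta$}.
\end{equation}
All three facts hold for the right process as well. They also hold for $\OASEP$, by taking the limit.

\subsection{Reversibility}
\begin{proof}[Proof of Theorem \ref{thm:rev}]
By \eqref{eq:cond}, $\Lambda$ is the adjoint of $\Phi$ with respect to $\hat W_\sL$ and its fibre sums. By \eqref{eq:fusedgen} and Lemma \ref{lem:db}, the fibre sums satisfy detailed balance and have constant sign on sectors. It remains to show that they equal $W_\sL$.

The sum over a fibre factors over the blocks, so we may take $M=1$, with $y$ generic. Put $h=yt^\nu$ and let $e_a$ be the $a$-th unit vector. Splitting off the last letter shows that the fibre sums are determined by $w(0)=1$ and
\[
w(\nu)=\sum_{a:\,\nu_a>0}\frac{w(\nu-e_a)}{\prod_{b\ne a}(h_a/t-h_b)}.
\]
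For the function \eqref{eq:w}, the right side divided by the left side is
\[
\frac1{1-t^{-N}}\sum_{a=1}^n\frac{p_y(h_a)}{h_a\,p_h'(h_a)},
\]
where the terms with $\nu_a=0$ vanish. This equals $1$: the residues of $p_y(s)/(s\,p_h(s))$ sum to $1$, and the residue at $0$ is $t^{-N}$. The mirror symmetry gives the result for $W_\sR$.
\end{proof}

\subsection{Duality and orthogonality}
In the next lemma each process may be left, right or ordinary. Primes refer to the second process, and weights are viewed as diagonal matrices.

\begin{lemma}\label{lem:fusion}
Let $\hat D$ be a bondwise duality function between two processes on words. Then $D=\Lambda\hat D\Lambda'^T$ is a bondwise duality function for the capacities $\vec N$, and $D\Phi'^T=\Lambda\hat D$. If $\hat D^T\hat{\mathsf W}\hat D=\hat{\mathsf W}'^{-1}$ for nowhere vanishing weights that satisfy detailed balance, then $D^T\mathsf WD=\mathsf W'^{-1}$.
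\end{lemma}
\begin{proof}
By \eqref{eq:proj}, $\Phi\Lambda\hat D=\hat D(\Phi'\Lambda')^T$. Together with $\Lambda\Phi=1$ and $\Lambda'\Phi'=1$, this gives $\Phi D=\hat D\Lambda'^T$ and $D\Phi'^T=\Lambda\hat D$. Therefore
\[
\Lambda\ell_i\Phi D=\Lambda\ell_i\hat D\Lambda'^T=\Lambda\hat D\ell_i'^T\Lambda'^T=D(\Lambda'\ell_i'\Phi')^T,
\]
and \eqref{eq:fusedgen} gives the duality. Finally, by \eqref{eq:cond},
\[
D^T\mathsf WD=(\Phi D)^T\hat{\mathsf W}(\Phi D)=\Lambda'\hat{\mathsf W}'^{-1}\Lambda'^T=\mathsf W'^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:duality} and \ref{thm:orth}]
Apply Lemma \ref{lem:fusion} to $\hat R$. The last product in \eqref{eq:Rhat} factors over the blocks. Block $k$ contributes the same function for words of length $N_k$, with parameters $y^{(k-1)}$ and $u^{(k+1)}$. So $\Lambda\hat R\Lambda'^T$ has the nested form \eqref{eq:R}, and its factors are regular. By the identity $D\Phi'^T=\Lambda\hat D$, the one-site factor is
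\begin{equation}\label{eq:raverage}
\mathbb E_A\big[K(x,z)\big]\prod_{i=1}^Nz_i^{1-n}p_y(z_i),\qquad A=A(\nu;y),
\end{equation}
where $z$ is the label sequence of any one word with content $\mu$. In Section \ref{sec:onesite} we show that \eqref{eq:raverage} equals \eqref{eq:r}. Theorem \ref{thm:duality} and Theorem \ref{thm:orth}(i) then follow from Proposition \ref{prop:words}. Part (ii) follows from (i), as $R$ is then a square matrix.

For (iii) it suffices to consider words. All heights $y_a^{[i-1]}$ lie in $I_a$. If $\sigma_i=a$, then both $-p_u(x_i)$ and $p'_{y^{[i-1]}}(x_i)$ have sign $(-1)^{n-a}$. Since $u_b\notin I_a$, the closed interval $J_b$ with endpoints $u_b$ and $u_bt^{1-S}$ contains no $y_a$. Thus $y_1<J_1<\dots<y_n<J_n$; in particular the interlacing already makes $u$ admissible. All heights $u_b^{[i+1]}$ lie in $J_b$. If $\tau_i=b$, then both $p_y(z_i)$ and $p'_{u^{[i+1]}}(z_i)$ have sign $(-1)^{n-b}$.
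\end{proof}

\section{The one-site duality function}\label{sec:onesite}
\subsection{A summation formula}
Let $A$ be a set of $N$ variables, let $B'=\{z_1,\dots,z_d\}$, and put $E_A(s)=\prod_{x\in A}(s-tx)/(s-x)$. Define
\begin{align*}
F(A,B';\theta)&=(1-t)^d\sum_{\substack{x_1,\dots,x_d\in A\\ \text{distinct}}}K(x,z)\prod_{j=1}^d(\theta-x_j)\,E_{A\setminus\{x_1,\dots,x_j\}}(x_j),\\
G(A,B';\theta)&=\frac1{z_1\cdots z_d}\sum_{J\subseteq B'}t^{\binom{d-|J|}2}\prod_{z\in J}(\theta-z)E_A(z)\prod_{z'\notin J}(z'-t^{N-d+1}\theta)\prod_{z\in J,\,z'\notin J}\frac{z'-tz}{z'-z}.
\end{align*}
For $N<d$ we have $F=0$. For $N\ge d$, repeated use of the law of the first label gives
\begin{equation}\label{eq:FE}
F(A,B';\theta)=(t^N;t^{-1})_d\;\mathbb E_A\Big[K(x_{\le d},z)\prod_{j\le d}(\theta-x_j)\Big].
\end{equation}
By Lemma \ref{lem:kernel} and detailed balance for $\mathbb P_A$, each $\ell_i$ acting in $z$ annihilates \eqref{eq:FE}. So $F$ is symmetric in $z$, as the notation suggests.

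\begin{lemma}\label{lem:FG}
We have $F=G$ for all $N,d\ge0$.
\end{lemma}
\begin{proof}
For $d=0$ both sides are $1$. Let $d\ge1$ and use induction on $N$. For $N=0$, expanding each row into its two terms and using the Vandermonde determinant gives
\[
z_1\cdots z_d\,\det\big(z_i^{j-1}\big)\,G=\det\Big((\theta-z_i)z_i^{j-1}+t^{d-j}(z_i-t^{1-d}\theta)z_i^{j-1}\Big)_{i,j=1}^d.
\]
The $(i,j)$ entry is $\theta(1-t^{1-j})z_i^{j-1}+(t^{d-j}-1)z_i^j$. All $d$ columns thus lie in the span of the $d-1$ vectors $(z_i^l)_i$, $1\le l\le d-1$. Hence $G=0=F$.

Let $N\ge1$, and regard $F$ and $G$ as rational functions of one element $a\in A$. Both are bounded at infinity. The poles of the terms of $F$ at other elements of $A$ are simple, so they cancel by symmetry. Only poles at the $z_i$ remain, and by symmetry it suffices to examine $z_1$. There only the terms with $x_1=a$ contribute to $F$, and only those with $z_1\in J$ contribute to $G$. For both $H=F$ and $H=G$ we find
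\[
\lim_{a\to z_1}(z_1-a)H=(1-t)(\theta-z_1)E_{A\setminus a}(z_1)\prod_{i>1}\frac{z_i-tz_1}{z_i-z_1}\;H(A\setminus a,B'\setminus z_1;\theta).
\]
By induction $F-G$ has no poles, so it is constant in $a$. At $a=\theta$, the identity $(\theta-s)\frac{s-t\theta}{s-\theta}=t\theta-s$ gives $H(A,B';\theta)=H(A\setminus a,B';t\theta)$ for both functions. By induction the constant is zero.
\end{proof}

We can now evaluate \eqref{eq:raverage}, for generic parameters. Choose a word in which species $m$ comes last, so that $z=(z_1,\dots,z_d,u_mt^{1-\mu_m},\dots,u_m)$. Put $\theta=u_mt^{-\mu_m}$. The factors of $K$ containing the last $\mu_m$ entries of $z$ telescope, which gives
\[
K(x,z)=t^{\binom N2-\binom d2}\,\frac{\prod_{j\le d}(\theta-x_j)}{\prod_{x\in A}(u_m-x)}\,K(x_{\le d},z_{\le d}).
\]
Since $E_A=p_{yt^\nu}/p_y$ and $t^{N-d+1}\theta=tu_m$, we have
\[
G(A,B';\theta)=t^{\binom d2}\prod_{z\in B'}(1-tu_m/z)\;P_\mu(\nu).
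\]
By \eqref{eq:FE} and Lemma \ref{lem:FG}, \eqref{eq:raverage} equals \eqref{eq:r}. This completes the proof of Theorems \ref{thm:duality} and \ref{thm:orth}.

\subsection{Proof of Proposition \ref{prop:racah}}
Let $\nu=(l,N-l)$ and $\mu=(d,N-d)$, and abbreviate $(a)_j=(a;t)_j$. For $J=\{u_1,\dots,u_1t^{1-j}\}$, the power of $t$ in \eqref{eq:P} times the product over $z\in J$, $z'\notin J$ equals $(-t)^j(t^{-d})_j/(t)_j$. Hence
\[
P_\mu(\nu)=\phiFT{t^{-d},\ t^{d-N}u_2/u_1,\ t^ly_1/u_1,\ t^{N-l}y_2/u_1}{y_1/u_1,\ tu_2/u_1,\ y_2/u_1}.
\]
Sears' transformation \cite[(III.15)]{GR} states that, if $efg=abct^{1-d}$, then
\[
\phiFT{t^{-d},a,b,c}{e,f,g}=\frac{(f/a)_d(g/a)_d}{(f)_d(g)_d}\,a^d\,\phiFT{t^{-d},\ a,\ e/b,\ e/c}{e,\ at^{1-d}/f,\ at^{1-d}/g}.
\]
Apply it with the parameters in the order displayed. The remaining products in \eqref{eq:r} are
\begin{gather*}
\prod_{z\in B}\frac{p_y(z)}z=u_1^du_2^{N-d}t^{-\binom d2-\binom{N-d}2}\prod_{a=1}^2(y_a/u_1)_d(y_a/u_2)_{N-d},\\
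\prod_{x\in A}(u_2-x)=u_2^N(y_1/u_2)_l(y_2/u_2)_{N-l},\qquad\prod_{z\in B'}(1-tu_2/z)=(tu_2/u_1)_d.
\end{gather*}
After cancellation,
\[
r=(y_1/u_1)_d\,\frac{(y_1/u_2)_{N-d}}{(y_1/u_2)_l}\,\frac{(y_2/u_2)_N}{(y_2/u_2)_{N-l}}\;\phiFT{t^{-d},\ t^{d-N}u_2/u_1,\ t^{-l},\ t^{l-N}y_1/y_2}{y_1/u_1,\ t^{-N},\ t^{1-N}u_2/y_2}.
\]
Now substitute $y_1/y_2=-q^{2\lambda}$, $u_2/u_1=-q^{2\rho}$ and $y_1/u_1=-vq^{\lambda+\rho-N+1}$. The two quotients become
\[
\frac{(vq^{2l+\lambda-\rho-N+1})_N}{(vq^{-2d+\lambda-\rho+N+1})_{d+l}}\qquad\text{and}\qquad v^lq^{-l(l+\lambda+\rho-N)}(-v^{-1}q^{\lambda+\rho-N+1})_l.
\]
The result is the one-site function $r(l,d;\lambda,\rho,v,N;q)$ displayed at the start of \cite[Section 9]{GW}. At site $k$, the parameters $y^{(k-1)}$ and $u^{(k+1)}$ satisfy the same three relations with $(\lambda,\rho,N)$ replaced by $(h^-_{k-1},h^+_{k+1},N_k)$ and with the same $v$. So the nested products agree.\qed

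\section{Limit calculations}\label{sec:limits}
\subsection{Proof of Theorem \ref{thm:ordinary}}
We first work with words, and make the species non-dynamic one at a time.

If a bond generator $\ell_i$ has a positive reversible measure $\pi$, put $H_i=\pi^{1/2}\ell_i\pi^{-1/2}$. This symmetric matrix has the same diagonal as $\ell_i$. Its off-diagonal entries are the geometric means of the forward and backward rates, so it does not depend on the choice of $\pi$. A function $\hat D$ is a bondwise duality function, orthogonal for $\pi$ and $\pi'$, exactly when $\mathcal U=\pi^{1/2}\hat D\pi'^{1/2}$ is an orthogonal matrix with $H_i\mathcal U=\mathcal UH_i'$ for all $i$. We construct such a matrix by induction on $n$, for all word lengths at once.

For $n=1$, and for the empty word, take $\mathcal U=1$. For $n\ge2$, number the species so that $I_1<\dots<I_n$. Choose $u=(u_1,\dots,u_{n-1})$ with nonzero entries and $I_b<u_b<I_{b+1}$. Append a parameter $u_n$ and let $u_n\to+\infty$ in Proposition \ref{prop:words}, after dividing the left weight and multiplying the right weight by $u_n^S$. With $p_u$ now of degree $n-1$, the limits are
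\begin{gather*}
\mathsf W(\sigma)=\prod_{i=1}^S\frac{p_u(x_i)}{p'_{y^{[i-1]}}(x_i)},\qquad
\mathsf W'(\tau)=\prod_{i:\,\tau_i<n}\frac{-t^{1-i}z_i^{2n-2}}{p_y(z_i)\,p'_{u^{[i+1]}}(z_i)},\\
\hat R^\infty(\sigma,\tau)=\prod_{i:\,\tau_i<n}\ \prod_{a\ne\sigma_i}\Big(1-\frac{y_a^{[i-1]}}{z_i}\Big).
\end{gather*}
Both weights are nonzero limits of weights that are positive by Theorem \ref{thm:orth}(iii). So
\begin{equation}\label{eq:T}
\mathcal T_{y,u;q}(\sigma,\tau)=\sqrt{\mathsf W(\sigma)\mathsf W'(\tau)}\;\hat R^\infty(\sigma,\tau)
\end{equation}
is an orthogonal matrix. It intertwines the left process with a mixed process, in which neighbours $(n,b)$ and $(b,n)$ with $b<n$ are exchanged at rates $q$ and $q^{-1}$ respectively, while the letters below $n$ interact as in the right process with parameter $u$.

Let $\check\tau$ be the word obtained from $\tau$ by deleting all letters $n$ and reversing the order. The proof of Theorem \ref{thm:orth}(iii) shows that $u$ is admissible for length $S$, and hence for all shorter lengths. So $\mathcal U_{u;q^{-1}}$ is defined by induction. For a word $\gamma$ put
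\[
\mathcal V(\tau,\gamma)=\mathbf 1\big[\tau_i=n\Leftrightarrow\gamma_i=n\text{ for all }i\big]\;\mathcal U_{u;q^{-1}}(\check\tau,\check\gamma).
\]
This matrix has one orthogonal diagonal block for each set $\mathcal P$ of positions of the letter $n$, and the block depends only on $|\mathcal P|$. It intertwines the matrices $H_i$ of the mixed and the ordinary process, as three cases show.
\begin{itemize}
\item If $i,i+1\in\mathcal P$, both matrices vanish on the block.
\item If $i,i+1\notin\mathcal P$, both act on the shortened words as bond matrices with $n-1$ species. The claim then follows from the induction hypothesis and the mirror symmetry, which leaves the ordinary process unchanged.
\item If exactly one of $i,i+1$ lies in $\mathcal P$, both act as the same scalar $-q^{\pm1}$ on the block $\mathcal P$, plus the identity map on shortened words from the block $\mathcal P$ to the block $s_i\mathcal P$. This commutes with $\mathcal V$.
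\end{itemize}
The induction is therefore completed by
\begin{equation}\label{eq:U}
\mathcal U_{y;q}(\sigma,\gamma)=\sum_{\tau:\ \tau_i=n\Leftrightarrow\gamma_i=n}\mathcal T_{y,u;q}(\sigma,\tau)\;\mathcal U_{u;q^{-1}}(\check\tau,\check\gamma).
\end{equation}

The ordinary process on words has the reversible measure $\hat W_0(\gamma)=q^{\sum_{i<j}\sgn(\gamma_j-\gamma_i)}$. Its fibre sums are $W_0$, by the inversion formula for $q$-multinomial coefficients. Let $\Lambda_0$ be the averaging matrix of the ordinary process. By Lemma \ref{lem:fusion},
\begin{equation}\label{eq:D}
D=\Lambda\,|\hat W_\sL|^{-1/2}\,\mathcal U_{y;q}\,\hat W_0^{-1/2}\,\Lambda_0^T
\end{equation}
is a bondwise duality function and satisfies the first orthogonality relation. The second follows because $D$ is square.\qed

\subsection{Proof of Corollary \ref{cor:spec}}
The matrix $D$ is invertible, so for every admissible $y$ all eigenvalues of the dynamic generator belong to the spectrum of $\OASEP$. The characteristic polynomial on a fixed sector therefore takes finitely many values as $y$ ranges over an open set. Its coefficients are rational functions of $y$, so they are constant. Letting $y_a/y_b\to0$ for $a<b$ identifies the polynomial.\qed

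\subsection{Proof of Proposition \ref{prop:BC}}
Take $m=2$ and $u_1=z$ in \eqref{eq:Rhat}, and let $u_2\to\infty$. The right process becomes the standard ASEP, and the factors with $\tau_i=2$ tend to $1$. The dual particle at $k_j$ has label $zt^{1-j}$. It remains to note that
\[
Q_k(s)-tQ_{k-1}(s)=(1-t)\prod_{a\ne\sigma_k}\Big(1-\frac{y_a^{(k-1)}}s\Big),
\]
which follows from $(1-tx_k/s)-t(1-x_k/s)=1-t$.\qed

\end{document}
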